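\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathbb I}
\newcommand{\Fr}{\mathcal I}
\newcommand{\CC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Div}{Div}

\title[Composition of Divisors over Bounded HNP Rings]{Composition of Divisors over Bounded Hereditary Noetherian Prime Rings}
\author{Claude}
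\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vitas attached a divisor $\partial I$ to each fractional one-sided ideal $I$ of a bounded HNP ring, and stated that a unique composition makes all divisors a category and $\partial$ a faithful functor. We show that the associativity in this statement fails, already for orders of $2\times2$ matrices. We give a short proof of the rest: the composition exists, it is unique under a weaker associative law, and $\partial$ is multiplicative and injective. We also determine exactly when associativity holds, and so find the largest category of divisors that receives $\partial$.
\end{abstract}

\maketitle

\section{Introduction}

In a Dedekind domain, a fractional ideal is determined by its divisor, and multiplying ideals amounts to adding divisors. The same holds for two-sided ideals of a Dedekind prime ring \cite[\S 5.2]{McR}. For one-sided ideals of maximal orders there is a related theory, in which the orders are the objects of a category and the ideals are its morphisms \cite[\S 22]{Re}.

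A hereditary noetherian prime (HNP) ring may have proper nonzero idempotent ideals, so addition of divisors no longer describes products. For two-sided ideals, Rump and Yang \cite{RY} replaced addition by a noncommutative operation, and turned multiplication of ideals into composition of functions.

Vitas \cite{Vi} took up the one-sided case. Let $\CC$ be a class of mutually connected bounded HNP rings in a simple artinian ring $Q$ (see Section~\ref{sec-prelim}). For $S\in\CC$, let $\Div(S)$ be the Grothendieck group of finite length right $S$-modules. A fractional right $S$-ideal $I$ has a divisor $\partial I\in\Div(S)$, equal to $[S/I]$ when $I\subseteq S$. A \emph{composition} is a family of maps
\[
\circ\colon \Div(R)\times\Div(S)\to\Div(S)\qquad(R,S\in\CC).
\]
Consider the following conditions on it.
\begin{enumerate}[label=(C\arabic*)]
\item $\partial J\circ\partial I=\partial(JI)$ for fractional $(P,R)$-ideals $J$ and $(R,S)$-ideals $I$.
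\item The map $V\mapsto V\circ D-D$ is additive for every $D$.
\item If $R_0\subseteq R$ and $V\in\Div(R)$, then $V\circ0_{R_0}$ is the restriction $V_{R_0}$.
\end{enumerate}
The first main theorem of \cite{Vi} asserts that exactly one composition satisfies these conditions and makes $\CC$ a category, with all of $\Div(S)$ as the set of morphisms from $S$ to $R$.

\emph{As stated, that theorem is false.} Let $(\Delta,\fp)$ be a discrete valuation ring, and put
\begin{equation}\label{eq-rings}
S=M_2(\Delta),\qquad
R=\begin{bmatrix}\Delta&\fp\\ \Delta&\Delta\end{bmatrix},\qquad
J=\begin{bmatrix}\Delta&\fp\\ \Delta&\fp\end{bmatrix}.
\end{equation}
Then $J$ is a proper ideal of $R$ with $JS=S$. Condition (C1) gives $\partial J\circ0_S=\partial(JS)=0_S$ and $\partial J\circ0_R=\partial(JR)=\partial J$, and (C2) gives $0_S\circ0_R=0_R$. Hence
\begin{equation}\label{eq-counter}
(\partial J\circ0_S)\circ0_R=0_R\neq\partial J=\partial J\circ(0_S\circ0_R).
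\end{equation}
Thus no composition satisfying (C1) and (C2) is associative on this class. Remark~\ref{rem-gap} locates the gap in \cite{Vi}.

We prove the theorem with associativity replaced by the following special case of it.
\begin{enumerate}[label=(C\arabic*),start=4]
\item $(V\circ D)\circ\partial K=V\circ(D\circ\partial K)$ for all $V\in\Div(R)$, all $D\in\Div(S)$, and all fractional $(S,T)$-ideals $K$.
\end{enumerate}

\begin{mainthm}\label{thm-comp}
Exactly one composition satisfies {\rm(C1)--(C4)}.
\end{mainthm}

The unit laws $0_R\circ D=D$ and $V\circ0_R=V$ are contained in (C2) and (C3). The second main theorem of \cite{Vi} needs no correction, and we obtain it in a slightly sharper form.

\begin{mainthm}\label{thm-inj}
Fractional $(R,S)$-ideals $I$ and $J$ satisfy $\partial I\le\partial J$ if and only if $I\supseteq J$. In particular, $\partial$ is injective on fractional $(R,S)$-ideals.
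\end{mainthm}

To recover a category, call $D\in\Div(S)$ \emph{$R$-admissible} if, for each simple $S$-module $U$, some fractional $(R,S)$-ideal has a divisor with the same coefficient at $U$ as $D$. The ideal may depend on $U$.

\begin{mainthm}\label{thm-cat}
Let $\circ$ be the composition of Theorem~\ref{thm-comp}.
\begin{enumerate}[label={\rm(\alph*)}]
\item With the $R$-admissible elements of $\Div(S)$ as morphisms from $S$ to $R$, the class $\CC$ is a category under $\circ$, and $\partial$ is a faithful functor into it.
\item Given $R$ and $D\in\Div(S)$, there is $R_0\subseteq R$ in $\CC$ such that $D$ is $R_0$-admissible.
\item A divisor $E\in\Div(T)$ is $S$-admissible if and only if $(V\circ D)\circ E=V\circ(D\circ E)$ for all $R$, $V\in\Div(R)$, and $D\in\Div(S)$. The category in {\rm(a)} is the largest category of divisors under $\circ$ that contains the image of $\partial$.
\item The unrestricted statement \cite[Theorem 1]{Vi} holds for $\CC$ if and only if no ring in $\CC$ properly contains another.
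\end{enumerate}
\end{mainthm}

The construction in \cite{Vi} starts from the cycles of simple modules and their ranks, computes tensor products over multichain idealizers, and then patches the results over many overrings. We use none of these tools. Our starting point is the identity
\[
\partial(I+J)=\min(\partial I,\partial J),
\]
which follows from projectivity and gives Theorem~\ref{thm-inj} at once. It also lets us define $\circ$ one coefficient at a time: round the coefficient of $D$ down to one that comes from an ideal $I$, and read off the coefficient of $V\circ D-D$ from $V\otimes I$.

The setting, conditions (C1)--(C3), and the product formula \eqref{eq-product} are due to Vitas. So is the plan of the uniqueness proof, which is to make a divisor come from an ideal by shrinking one ring and enlarging the other. The splitting argument in Proposition~\ref{prop-min} adapts the classical proof that $(I:J)+(J:I)$ is the unit ideal for finitely generated ideals of a Pr\"ufer domain. Our guiding picture was the description of hereditary orders by lattice chains \cite[\S 39]{Re}, together with the viewpoint of \cite{RY}. No result of \cite{Vi} or \cite{RY} is assumed.

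\section{Preliminaries}\label{sec-prelim}

Fix a simple artinian ring $Q$, and call its units \emph{regular}. An \emph{HNP ring} will be a hereditary noetherian prime subring $R\ne Q$ whose ring of quotients is $Q$. Modules are right modules unless we say otherwise.

A \emph{fractional right $S$-ideal} is a finitely generated right $S$-submodule of $Q$ containing a regular element; left ones are defined likewise. Fractional ideals are projective, and homomorphisms between them are multiplications by elements of $Q$. A \emph{fractional $(R,S)$-ideal} is an $(R,S)$-subbimodule of $Q$ that is a fractional ideal on both sides. We write $\Fr_R(S)$ for the set of these.

Besides standard facts on orders \cite[Chapters 2 and 3]{McR}, we quote three results about an HNP ring $R$.
\begin{enumerate}[label=(H\arabic*)]
\item If $X\subseteq Y$ are fractional right (or left) $R$-ideals, then $Y/X$ has finite length \cite[\S 12]{LR}.
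\item Every ring $T$ with $R\subseteq T\subsetneq Q$ is an HNP ring \cite[\S 13]{LR}.
\item If $A$ is a maximal right ideal of $R$, then its idealizer $\Id_R(A)=\{x\in R\mid xA\subseteq A\}$ is an HNP ring \cite{Ro}, \cite[Theorem 4.19]{LR}.
\end{enumerate}

For $I\in\Fr_R(S)$, define the following subsets of $Q$:
\[
I^*=\{x\mid xI\subseteq S\},\quad
I^\dagger=\{x\mid Ix\subseteq R\},\quad
O_r(I)=\{x\mid Ix\subseteq I\}.
\]
Both $I^*$ and $I^\dagger$ are $(S,R)$-bimodules. The first is a fractional left $S$-ideal, and the second is a fractional right $R$-ideal. The dual basis lemma gives
\begin{equation}\label{eq-dual}
1\in II^*\qquad\text{and}\qquad I^\dagger I=O_r(I).
\end{equation}
The rings $R$ and $S$ are \emph{connected} if $\Fr_R(S)\ne\emptyset$. This is an equivalence relation: products of ideals give transitivity, and $I^*II^\dagger\subseteq I^*\cap I^\dagger$ belongs to $\Fr_S(R)$.

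An HNP ring $S$ is \emph{bounded} if each essential one-sided ideal contains a nonzero ideal. Then every module of finite length has a nonzero annihilator, and so is annihilated by a regular element. Moreover, $U\mapsto\ann U$ is a bijection from isomorphism classes of simple modules to maximal ideals, and $S/\ann U$ is a finite direct sum of copies of $U$. We say that $U$ \emph{occurs} in $M$ if it is a composition factor of $M$; this forces $\ann M\subseteq\ann U$.

From now on, $\CC$ is an equivalence class of bounded HNP rings under connectedness, and rings called $P$, $R$, $S$, $T$, with or without decorations, belong to $\CC$.

\begin{lemma}\label{lem-class}
\begin{enumerate}[label={\rm(\alph*)}]
\item If $X$ is a fractional right $S$-ideal, then $RX\in\Fr_R(S)$. An $(R,S)$-subbimodule of $Q$ that is a fractional ideal on one side belongs to $\Fr_R(S)$.
\item The class $\CC$ contains $O_r(I)$ for every $I\in\Fr_R(S)$, and $\Id_R(A)$ for every maximal right ideal $A$ of $R$.
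\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $I\in\Fr_R(S)$ and a regular $c\in S$ annihilating $(X+I)/I$. Then $RX\subseteq Ic^{-1}$, so $RX$ is a fractional left $R$-ideal. By symmetry, $YS$ is a fractional right $S$-ideal for every fractional left $R$-ideal $Y$. Taking $Y=RX$ gives the first assertion, and the second follows from the same two observations.

(b) If $u\in I$ is regular, then $O_r(I)\subseteq u^{-1}I$, so $O_r(I)\in\Fr_S(S)$ by (a). Choose regular $a,b$ with $aO_r(I)\subseteq S$ and $O_r(I)b\subseteq S$. Then $O_r(I)\,ba\,O_r(I)$ is a nonzero ideal of both $O_r(I)$ and $S$. Similarly, $\ann(R/A)$ is a nonzero ideal of both $R$ and $\Id_R(A)$.

By (H2) and (H3), it remains to consider an HNP ring $B$ that shares a nonzero ideal $\fc$ with some $B'\in\CC$. The ideal $\fc$ connects the two rings. If $X$ is an essential right ideal of $B$, then $X\fc\subseteq X$ is an essential right ideal of $B'$, and so contains a nonzero ideal $\fa$ of $B'$. Then $\fc\fa\fc\subseteq X$ is a nonzero ideal of $B$. Left ideals are handled in the same way, so $B\in\CC$.
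\end{proof}

In particular, if $R\subseteq S$, then $S$ lies in both $\Fr_R(S)$ and $\Fr_S(R)$, and $\Fr_S(T)\subseteq\Fr_R(T)$. Thus every inclusion in $\CC$ is finite on both sides. Also, a maximal right ideal $A$ of $R$ is a fractional $(\Id_R(A),R)$-ideal.

The group $\Div(S)$ is free abelian on the simple $S$-modules. We write $D(U)$ for the coefficient of $D$ at $U$, and order divisors coefficientwise. The \emph{length} of a divisor $D\ge0$ is the sum of its coefficients. For a fractional right $S$-ideal $X$, set $\partial X=[S/Y]-[X/Y]$, where $Y\subseteq S\cap X$ is any fractional right $S$-ideal. By the Jordan--H\"older theorem this is independent of $Y$, and
\begin{equation}\label{eq-index}
\partial X-\partial X'=[X'/X]\ \ \text{if } X\subseteq X',
\qquad
\partial(cX)=\partial(cS)+\partial X
\end{equation}
for regular $c$. The second formula holds because left multiplication by $c$ is an isomorphism of right modules.

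An ideal $I\in\Fr_R(S)$ is flat on both sides. Hence tensoring with $I$ induces an additive map $V\mapsto V\otimes I$ from $\Div(R)$ to $\Div(S)$, and $(V\otimes I)\otimes K=V\otimes IK$ for $K\in\Fr_S(T)$. For every fractional right $R$-ideal $A$ we have the \emph{product formula}
\begin{equation}\label{eq-product}
\partial(AI)=\partial A\otimes I+\partial I.
\end{equation}
Indeed, with $B=A\cap R$, flatness gives $\partial A\otimes I=[I/BI]-[AI/BI]$, and this equals $\partial(AI)-\partial I$.

\begin{lemma}\label{lem-below}
For all $R$ and $D\in\Div(S)$, some $I\in\Fr_R(S)$ satisfies $\partial I\le D$.
\end{lemma}

\begin{proof}
Let $c\in S$ be a regular element annihilating every simple module in the support of $D$. Each of these modules occurs in $S/cS$, so $\partial(c^{-n}S)=-n[S/cS]\le D$ for large $n$. Take $I=Rc^{-n}S$.
\end{proof}

\section{Injectivity of $\partial$}

We first move an occurrence of a simple module to the top of an ideal.

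\begin{lemma}\label{lem-top}
Let $N\subseteq I$ belong to $\Fr_R(S)$, let $U$ occur in $I/N$, and put $\fm=\ann U$. There is $I_1\in\Fr_R(S)$ with $N\subseteq I_1\subseteq I$ such that
\[
\partial I_1(U)=\partial I(U)\qquad\text{and}\qquad I_1\fm+N\ne I_1.
\]
\end{lemma}

\begin{proof}
Choose $I_1$ minimal among the $(R,S)$-ideals between $N$ and $I$ for which $U$ does not occur in $I/I_1$. Then $I_1\ne N$, so $I_2=I_1\fm'+N\ne I_1$ for some maximal ideal $\fm'$ of $S$. By minimality, $U$ occurs in $I_1/I_2$. Hence $\fm'=\fm$.
\end{proof}

\begin{proposition}\label{prop-min}
Let $I,J\in\Fr_R(S)$. No simple module occurs in both $(I+J)/I$ and $(I+J)/J$. Equivalently, $\partial(I+J)=\min(\partial I,\partial J)$.
\end{proposition}

\begin{proof}
Suppose that $U$ occurs in both, and put $\fm=\ann U$ and $N=I\cap J$. Then $U$ occurs in $I/N$ and in $J/N$. Take $I_1$ and $J_1$ from Lemma~\ref{lem-top}, and set
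\[
K=I_1+J_1,\qquad I'=I_1+J_1\fm,\qquad J'=I_1\fm+J_1.
\]
Since $K/N=I_1/N\oplus J_1/N$, the modules $K/I'$ and $K/J'$ are nonzero. Both are annihilated by $\fm$, so both have annihilator exactly $\fm$.

The left $R$-module $K$ is projective, so the addition map $I'\oplus J'\to K$ splits. That is, there are $a,b\in Q$ with
\[
a+b=1,\qquad Ka\subseteq I',\qquad Kb\subseteq J'.
\]
Now $K^*Ka\subseteq K^*K\subseteq S$ and $K(K^*Ka)\subseteq Ka\subseteq I'$. Therefore $K^*Ka\subseteq\fm$. Likewise $K^*Kb\subseteq\fm$, and so $K^*K\subseteq\fm$. By \eqref{eq-dual}, we get $K\subseteq KK^*K\subseteq K\fm\subseteq I'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-inj}]
If $\partial I\le\partial J$, then $\partial(I+J)=\partial I$ by Proposition~\ref{prop-min}, so $I+J=I$. The converse follows from \eqref{eq-index}.
\end{proof}

The proposition also allows us to compare ideals at a single simple module. The last assertion below is \cite[Lemma 5.6]{Vi}.

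\begin{lemma}\label{lem-mono}
Let $I,J\in\Fr_R(S)$, let $U$ be a simple $S$-module, and let $A$ be a fractional right $R$-ideal. Then
\[
\partial I(U)\le\partial J(U)\quad\Longrightarrow\quad\partial(AI)(U)\le\partial(AJ)(U).
\]
If $\partial I(U)=\partial J(U)$, then $\partial(AI)(U)=\partial(AJ)(U)$, and $(V\otimes I)(U)=(V\otimes J)(U)$ for all $V\in\Div(R)$.
\end{lemma}

\begin{proof}
If $\partial I(U)\le\partial J(U)$, then $U$ does not occur in $(I+J)/I$. Since $A$ is finitely generated, $A(I+J)/AI$ is a quotient of a finite direct sum of copies of $(I+J)/I$. Hence
\[
\partial(AI)(U)=\partial(A(I+J))(U)\le\partial(AJ)(U).
\]
In the case of equality, apply this in both directions. The assertion on $V$ then follows from \eqref{eq-product}, because the divisors of maximal right ideals generate $\Div(R)$.
\end{proof}

\section{Change of Rings}

For a ring $R$ and a simple $S$-module $U$, let
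\[
\Gamma_R(U)=\{\partial I(U)\mid I\in\Fr_R(S)\}\subseteq\Z.
\]
A divisor $D\in\Div(S)$ is $R$-admissible precisely when $D(U)\in\Gamma_R(U)$ for all $U$. The next proposition says that, at a single simple module, multiplication by an ideal is just a translation.

\begin{proposition}\label{prop-sigma}
Let $K\in\Fr_S(T)$ and let $W$ be a simple $T$-module. There is a unique simple $S$-module $U=\sigma_K(W)$ such that
\begin{equation}\label{eq-sigma}
(X\otimes K)(W)=X(U)\qquad\text{for all }X\in\Div(S).
\end{equation}
Moreover, for every $R$,
\begin{equation}\label{eq-shift}
\Gamma_R(W)=\Gamma_R(U)+\partial K(W).
\end{equation}
\end{proposition}

\begin{proof}
We begin by inverting $K$ at $W$. Put $\fn=\ann W$, take a regular $u\in K$, and let $N=K\ann(K/u\fn)$. Since $N\subseteq u\fn\subseteq uT\subseteq K$, the module $W$ occurs in $K/N$. Lemma~\ref{lem-top} gives $K_1\in\Fr_S(T)$ with $\partial K_1(W)=\partial K(W)$ and $K_1\fn\ne K_1$.

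Let $Z=K_1^*\in\Fr_T(S)$. As $K_1ZK_1=K_1$, the ideal $ZK_1$ of $T$ is not contained in $\fn$. Thus $W$ does not occur in $T/ZK_1$, and Lemma~\ref{lem-mono} gives
\[
\partial(ZK)(W)=\partial(ZK_1)(W)=0=\partial T(W).
\]
Applying that lemma to the $(T,T)$-ideals $ZK$ and $T$, we obtain
\begin{equation}\label{eq-inverse}
((W\otimes Z)\otimes K)(W)=1,\qquad\partial(JZK)(W)=\partial J(W)
\end{equation}
for all $J\in\Fr_R(T)$.

Since $W\otimes Z\ge0$, the first equality shows that $(U\otimes K)(W)=1$ for some simple $S$-module $U$. Suppose that $W$ also occurs in $U'\otimes K$ for a simple module $U'\not\cong U$, and put $\fm=\ann U$ and $\fm'=\ann U'$. Then $W$ occurs in $K/\fm K\cong(S/\fm)\otimes K$ and in $K/\fm'K$. As $\fm K+\fm'K=K$, this contradicts Proposition~\ref{prop-min}. So \eqref{eq-sigma} holds, and it clearly determines $U$.

By the product formula, $\partial(IK)(W)=\partial I(U)+\partial K(W)$ for $I\in\Fr_R(S)$. This is the inclusion $\supseteq$ in \eqref{eq-shift}. For the other inclusion, take $I=JZ$ and use \eqref{eq-inverse}.
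\end{proof}

The rest of this section is needed only for uniqueness. The two lemmas can also be deduced from the structure theory in \cite{LR}, but the direct proofs are short.

\begin{lemma}\label{lem-simple}
If $I\in\Fr_R(T)$ and $O_r(I)=T$, then $V\otimes I$ is simple or zero for every simple $R$-module $V$.
\end{lemma}

\begin{proof}
Write $V=R/A$, so that $V\otimes I=I/AI$. If $L$ is a $T$-module with $AI\subseteq L\subseteq I$, then $L=(A+LI^\dagger)I$ by \eqref{eq-dual}. The right ideal $A+LI^\dagger$ of $R$ is either $A$ or $R$.
\end{proof}

Let $S\subseteq T$, and apply the lemma to $T\in\Fr_S(T)$. We see that tensoring with $T$ does not increase the length of a divisor $F\ge0$. Also, if $U$ is simple and $W=U\otimes T\neq0$, then $W$ is simple and $\sigma_T(W)=U$. Thus
\begin{equation}\label{eq-survive}
(X\otimes T)(U\otimes T)=X(U)\qquad\text{for all }X\in\Div(S).
\end{equation}

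\begin{lemma}\label{lem-stable}
For every simple $S$-module $U$ there is $T\supseteq S$ such that $U\otimes T'\ne0$ for all $T'\supseteq T$.
\end{lemma}

\begin{proof}
Take a regular $c\in\ann U$. For each $T\supseteq S$, the module $U\otimes T$ is a quotient of $T/cT$, which has the same length over $S$ as $S/cS$, by \eqref{eq-index}. We may therefore choose $T$ so that $W=U\otimes T$ has maximal length over $S$. Then $W\neq0$, so $W$ is a simple $T$-module.

Put $\fn=\ann_TW$ and $T_1=O_r(\fn)$. If $T/\fn\cong W^k$, then
\[
T_1/\fn\cong(T/\fn)\otimes T_1\cong(U\otimes T_1)^k.
\]
By maximality, the length of $T_1/\fn$ over $S$ is at most that of $T/\fn$. Hence $T_1=T$, that is, $\fn^\dagger\fn=T$.

Suppose that $U\otimes T'=0$ for some $T'\supseteq T$. Then $\fn T'=T'$. Choose a regular $d$ with $T'd\subseteq T$. For all $j$ we have $d\in T'd=\fn^jT'd\subseteq\fn^j$. Since $T/dT$ has finite length, $\fn^j=\fn^{j+1}$ for some $j$. Multiplying $j$ times on the left by $\fn^\dagger$ gives $T=\fn$, which is absurd.
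\end{proof}

\begin{proposition}\label{prop-realize}
For all $R$ and $D\in\Div(S)$, there are $R_0\subseteq R$, $T\supseteq S$, and $I\in\Fr_{R_0}(T)$ with $\partial I=D\otimes T$.
\end{proposition}

\begin{proof}
Consider triples $(R_0,T,I)$ with $R_0\subseteq R$, $T\supseteq S$, and $I\in\Fr_{R_0}(T)$, whose \emph{defect} $F=D\otimes T-\partial I$ is nonnegative. They exist by Lemma~\ref{lem-below}. Choose one whose defect has least length. By \eqref{eq-product}, replacing $T$ by $O_r(I)$ replaces $F$ by $F\otimes O_r(I)$, which is no longer than $F$. So we may assume that $T=O_r(I)$.

Suppose that $F(W)>0$ for some simple $W$. Write $\sigma_I(W)=R_0/A$, with $A$ a maximal right ideal. The module $(R_0/A)\otimes I$ has $W$ as a composition factor, so it is isomorphic to $W$ by Lemma~\ref{lem-simple}. Hence $\partial(AI)=\partial I+W$, and the triple $(\Id_{R_0}(A),T,AI)$ has the shorter defect $F-W$. We conclude that $F=0$.
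\end{proof}

\section{Construction of $\circ$}

\begin{definition}\label{def-circ}
Let $V\in\Div(R)$ and $D\in\Div(S)$, and let $U$ be a simple $S$-module. An ideal $I\in\Fr_R(S)$ \emph{approximates $D$ at $U$} if $\partial I(U)$ is the largest element of $\Gamma_R(U)$ not exceeding $D(U)$. For such an $I$, set
\[
(V\circ D)(U)=D(U)+(V\otimes I)(U)=D(U)+V(\sigma_I(U)).
\]
\end{definition}

An approximating ideal exists by Lemma~\ref{lem-below}, and its choice does not matter by Lemma~\ref{lem-mono}. A fixed $I_0\in\Fr_R(S)$ approximates $D$ at every $U$ outside the supports of $D$ and $\partial I_0$. So $V\circ D$ agrees with $D+V\otimes I_0$ at all but finitely many $U$, and is a divisor.

\begin{example}
Take $R$, $S$, and $J$ from \eqref{eq-rings}. Let $\pi$ generate $\fp$, let $U$ be the simple $S$-module, and put
\[
A=\begin{bmatrix}\fp&\fp\\ \Delta&\Delta\end{bmatrix},\qquad V_0=R/A,\qquad V_1=R/J.
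\]
The $(R,S)$-ideals $\pi^nS$ and $\pi^nA$ have divisors $2nU$ and $(2n+1)U$. Thus $\Gamma_R(U)=\Z$, whereas $\Gamma_S(U)=2\Z$. From $JS=S$ and $A^2=A$ we get $\sigma_S(U)=V_0$ and $\sigma_A(U)=V_1$. Therefore
\[
(v_0V_0+v_1V_1)\circ kU=
\begin{cases}
(k+v_0)\,U&\text{if $k$ is even,}\\
(k+v_1)\,U&\text{if $k$ is odd.}
\end{cases}
\]
\end{example}

\begin{proposition}\label{prop-exist}
The composition $\circ$ satisfies {\rm(C1)}, {\rm(C2)}, and {\rm(C3)}.
\end{proposition}

\begin{proof}
An ideal $I\in\Fr_R(S)$ approximates $\partial I$ everywhere, so $V\circ\partial I=V\otimes I+\partial I$. With \eqref{eq-product}, this gives (C1). Condition (C2) holds because the approximating ideals do not depend on $V$.

For (C3), regard $R$ as an element of $\Fr_R(R_0)$, and take divisors over $R_0$. Let $U$ be a simple $R_0$-module, and let $J\in\Fr_R(R_0)$ satisfy $\partial J(U)\le0=\partial R_0(U)$. Apply Lemma~\ref{lem-mono} to the $(R_0,R_0)$-ideals $J$ and $R_0$, with $A=R$. This gives
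\[
\partial J(U)=\partial(RJ)(U)\le\partial R(U)\le0.
\]
So $R$ approximates $0_{R_0}$ everywhere, and $V\circ0_{R_0}=V\otimes_RR=V_{R_0}$.
\end{proof}

\begin{proposition}\label{prop-assoc}
If $E\in\Div(T)$ is $S$-admissible, then
\[
(V\circ D)\circ E=V\circ(D\circ E)
\]
for all $V\in\Div(R)$ and $D\in\Div(S)$. In particular, {\rm(C4)} holds.
\end{proposition}

\begin{proof}
Fix a simple $T$-module $W$. Choose $K\in\Fr_S(T)$ with $\partial K(W)=E(W)$, and put $U=\sigma_K(W)$. By definition,
\begin{equation}\label{eq-local}
(X\circ E)(W)=E(W)+X(U)\qquad\text{for all }X\in\Div(S).
\end{equation}
Let $I\in\Fr_R(S)$ approximate $D$ at $U$. Translation by $E(W)$ carries $\Gamma_R(U)$ onto $\Gamma_R(W)$, by \eqref{eq-shift}. It also carries $D(U)$ to $(D\circ E)(W)$, and $\partial I(U)$ to $\partial(IK)(W)$. Hence $IK$ approximates $D\circ E$ at $W$, and
\begin{align*}
(V\circ(D\circ E))(W)&=E(W)+D(U)+(V\otimes IK)(W)\\
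&=E(W)+D(U)+(V\otimes I)(U)\\
&=E(W)+(V\circ D)(U).
\end{align*}
By \eqref{eq-local}, this is $((V\circ D)\circ E)(W)$.
\end{proof}

\section{Uniqueness and the Category of Divisors}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
Propositions~\ref{prop-exist} and~\ref{prop-assoc} give existence. Let $\diamond$ be any composition satisfying (C1)--(C4), and let $V\in\Div(R)$ and $D\in\Div(S)$.

For $I\in\Fr_R(S)$ we have $V\diamond\partial I-\partial I=V\otimes I$. Indeed, both sides are additive in $V$, and by (C1) and \eqref{eq-product} they agree on the divisors of maximal right ideals. Now let $R_0\subseteq R$ and $I\in\Fr_{R_0}(T)$. Using (C2), (C4), and (C3) in turn, we get
\begin{equation}\label{eq-one}
V\diamond\partial I=V\diamond(0_{R_0}\diamond\partial I)=(V\diamond0_{R_0})\diamond\partial I=V_{R_0}\otimes I+\partial I.
\end{equation}
For $T\supseteq S$, condition (C4) with $K=T$ reads
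\begin{equation}\label{eq-two}
(V\diamond D)\otimes T=V\diamond(D\otimes T).
\end{equation}

Fix a simple $S$-module $U$. Choose $S'\supseteq S$ by Lemma~\ref{lem-stable}, and apply Proposition~\ref{prop-realize} to $D\otimes S'$. We obtain $R_0\subseteq R$, $T\supseteq S'$, and $I\in\Fr_{R_0}(T)$ with $\partial I=D\otimes T$ and $W=U\otimes T\ne0$. By \eqref{eq-survive}, \eqref{eq-two}, and \eqref{eq-one},
\[
(V\diamond D)(U)=(V\diamond\partial I)(W)=(V_{R_0}\otimes I+\partial I)(W).
\]
The right-hand side does not depend on $\diamond$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cat}]
(a) Divisors of $(R,S)$-ideals are $R$-admissible; in particular, $0_S=\partial S$ is $S$-admissible. Let $E\in\Div(T)$ be $S$-admissible and $D\in\Div(S)$ be $R$-admissible. In the notation of \eqref{eq-local}, we have $(D\circ E)(W)=\partial K(W)+D(U)$, which lies in $\Gamma_R(W)$ by \eqref{eq-shift}. So $D\circ E$ is $R$-admissible. The unit laws follow from (C2) and (C3), and associativity from Proposition~\ref{prop-assoc}. Finally, $\partial$ is a functor by (C1), and it is faithful by Theorem~\ref{thm-inj}.

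(b) We have $D(U)\in\Gamma_R(U)$ for all but finitely many $U$, and the sets $\Gamma_R(U)$ grow when $R$ shrinks. It therefore suffices to treat a single $U$. Take $I\in\Fr_R(S)$ with $\partial I(U)\le D(U)$. If the inequality is strict, write $\sigma_I(U)=R/A$. Then $AI$ is a fractional $(\Id_R(A),S)$-ideal with $\partial(AI)(U)=\partial I(U)+1$. After finitely many such steps we reach $D(U)$.

(c) One implication is Proposition~\ref{prop-assoc}. For the other, suppose that $E(W)\notin\Gamma_S(W)$ for some simple $T$-module $W$. By (b), there are $R\subseteq S$ and $I\in\Fr_R(T)$ with $\partial I(W)=E(W)$. Put
\[
J=\{x\in Q\mid Sx\subseteq R\}.
\]
This is an ideal of $R$ and a fractional $(S,R)$-ideal. Applying \eqref{eq-dual} to $S\in\Fr_R(S)$ gives $JS=S$. Hence $(\partial J\circ0_S)\circ E=0_S\circ E=E$. On the other hand,
\[
(\partial J\circ(0_S\circ E))(W)=(\partial J\circ E)(W)=\partial(JI)(W)\in\Gamma_S(W),
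\]
because $JI\in\Fr_S(T)$. So associativity fails for the triple $(\partial J,0_S,E)$. Its first two terms are divisors of fractional ideals, so no category under $\circ$ that contains the image of $\partial$ can have $E$ as a morphism from $T$ to $S$.

(d) If $\CC$ has no proper inclusions, then by (b) every divisor is $R$-admissible for every $R$. The statement then follows from (a) and Theorem~\ref{thm-comp}. If $R\subsetneq S$, then the ideal $J$ defined in (c) is proper in $R$ and satisfies $JS=S$. So \eqref{eq-counter} rules out every associative composition satisfying (C1) and (C2).
\end{proof}

\begin{remark}\label{rem-gap}
The uniqueness argument shows that \eqref{eq-one} and \eqref{eq-two} alone determine the composition. These identities are also stated in \cite[\S 5]{Vi}, so our operation is the one intended there. Together with Proposition~\ref{prop-realize}, they give \cite[Theorem 5.2]{Vi}.

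The gap is in the proof of associativity, \cite[Proposition 6.1]{Vi}. That proof chooses an ideal $I$ that is a left module only over a subring $S_0\subseteq S$, and then an overring $\overline S$ of the left order of $I$. It computes $(V\circ D)\otimes\overline S$ by means of \eqref{eq-two}. This requires $\overline S\supseteq S$, but the construction guarantees only $\overline S\supseteq S_0$.
\end{remark}

\end{document}
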